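# Stoney and Planck units in compactified theories: optimal relations and their derivation

Claude

*Autonomous unpublished manuscript*

**Abstract** In five-dimensional Kaluza-Klein theory the Planck length is essentially the geometric mean of the Stoney length and the compactification radius. We determine what replaces this relation when there are $n$ extra dimensions of arbitrary smooth compact geometry, subject only to the null energy condition. The ratio of the Stoney mass to the mass of a charged graviton is bounded by an explicit function of the internal diameter and the total redshift. This function is asymptotically optimal for every $n\ge5$. Without warping, the bound extends to fermions, has an explicit constant, and is a power law whose exponent $(\sqrt{n-1}-1)/2$ is optimal for every $n\ge3$.

**Keywords** Stoney units, Planck units, Kaluza-Klein theory, null energy condition, Ricci curvature

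**PACS numbers** 04.50.Cd, 06.20.fa, 02.40.Ky

## 1 Introduction and background

A system of natural units gains physical meaning when a theory shows that its units limit what can occur. In Gaussian conventions, Stoney's mass and length and Planck's length are

$$M_S=\sqrt{e^2/G_N},\qquad L_S=\sqrt{G_Ne^2/c^4},\qquad l_P=\sqrt{\hbar G_N/c^3}. \tag{1}$$

Buczyna, Unnikrishnan and Gillies [1] proposed that Klein's theory [2] supplies such a meaning for the Stoney units. If the fifth dimension is a circle of radius $R_0$, and $m$ is the mass of the mode of charge $qe$, then

$$L_SR_0=2l_P^2,\qquad m=\tfrac12|q|M_S. \tag{2}$$

Up to conventions for charge and radius, the first equation is their relation $(L_SR_0)^{1/2}\approx l_P$. Its derivation applies to a single unwarped circle.

Several parts of a more general picture are known. Weinberg [3] expressed $e$ through a root-mean-square circumference of the internal space. Warping can make Kaluza-Klein modes very light [4], while the modes of a circle saturate the weak gravity bound [5]. Energy conditions bound graviton masses in terms of the internal diameter or volume [6,7], but those bounds involve neither the charge nor the gauge coupling. We know of no earlier bound on $M_S/m$ for general compactifications. Here we derive one and construct spaces that saturate it.

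The geometrical tools have a history of their own. The idea of integrating the focusing inequality to control individual Jacobi fields goes back to Calabi [8]. Colding and Naber [9] developed it, together with the extendability of typical geodesics. Our averaging over geodesics follows the segment inequality of Cheeger and Colding [10]. Our examples start from the warped products of Pan and Wei [11] and Pan [12]. The exponent $(\sqrt{n-1}-1)/2$ already occurs, for $n\ge5$, as the fastest decay of a circle within the family in [11]. The new points are the mass bounds for arbitrary geometry, their dependence on warping, and the compact saturating spaces, including those of dimension three and four.

We first state the results. We then derive the bounds and construct the examples, and we close with their physical interpretation and limitations.

## 2 Some remarks on the Stoney units and extra dimensions

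Let $(X,g)$ be a smooth, closed, connected manifold of dimension $n\ge2$ and diameter $D$. We take the space-time metric to be $W^2(\eta_{\mu\nu}dx^\mu dx^\nu+g)$, where $W>0$ is a smooth function on $X$. Write $P=n+2$ and $k=n-2$. The null energy condition is

$$\mathcal N:=\mathrm{Ric}_g+P\,W\,\mathrm{Hess}_g(W^{-1})\ge0. \tag{3}$$

It holds for canonical scalars with any potential and for form fields [6]. For constant $W$ it reads $\mathrm{Ric}_g\ge0$.

Electromagnetism arises from a nonzero Killing field $\xi$ of period $2\pi$ that preserves $W$. We call such data, satisfying (3), a *background*. Put $R=|\xi|_g$, and let $dV$ be the probability measure proportional to $W^Pd\mathrm{vol}_g$. Reduction of the Einstein action gives Weinberg's formula, here with the warp factor included:

$$\frac{e^2}{\hbar c}=\frac{4l_P^2}{\bar R^2},\qquad \bar R^2=\int R^2\,dV. \tag{4}$$

We use (4) to define $e$. Additional positive contributions to the Maxwell kinetic term would lower $e$ and so preserve Theorems 1 and 2 below.

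A graviton of mass $m=\hbar\mu/c$ and charge $qe$ is a solution [13] of

$$-W^{-P}\mathrm{div}(W^P\nabla\psi)=\mu^2\psi,\qquad \mathcal L_\xi\psi=iq\psi. \tag{5}$$

One cannot generalize (2) by replacing $R_0$ with $D$. On a flat two-torus, $L_SD/l_P^2$ becomes arbitrarily large if the circle not rotated by $\xi$ is lengthened. It becomes arbitrarily small if $\xi=\partial_1+j\partial_2$ with $j$ large. However, $R_0$ is also the Compton wavelength $1/\mu$ of the mode of unit charge. We therefore study

$$\mathcal H=\frac{|q|L_S}{\mu\,l_P^2}=\frac{|q|M_S}{m}=\frac{2|q|}{\mu\bar R}, \tag{6}$$

for which (2) says $\mathcal H=2$.

The size and the redshift of a background are measured by

$$T=\ln(1+\mu D),\qquad \Omega=\ln(\max W/\min W).$$

Define

$$S=\tfrac12\sqrt{P(T+2\Omega)^2-3T^2},\qquad Z=\tfrac12\left[P(T+2\Omega)+T\right],$$

$$\Phi_n(T,\Omega)=\max_{u^2+v^2\le S^2}\ \min\left\{u,\ \tfrac12\big(Z-u+\sqrt k\,v\big)\right\}-\frac T2. \tag{7}$$

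If $3S\le Z$, the maximum is attained at $(S,0)$. Otherwise it is attained where the line $3u=Z+\sqrt k\,v$ meets the circle in the first quadrant. Thus

$$\Phi_n+\frac T2=\begin{cases}S,&3S\le Z,\\[4pt] \dfrac{3Z+\sqrt{(n-2)\left[(n+7)S^2-Z^2\right]}}{n+7},&3S>Z.\end{cases} \tag{8}$$

The first case always applies when $n\ge7$ or $\Omega=0$. In particular,

$$\Phi_n(T,0)=\beta_nT,\qquad \beta_n=\tfrac12\left(\sqrt{n-1}-1\right).$$

**Theorem 1.** *There is a constant $K_n$, depending only on $n$, such that every charged graviton on every background satisfies*

$$\ln\mathcal H\le\Phi_n(T,\Omega)+K_n. \tag{9}$$

**Theorem 2.** *Let $W$ be constant. Let $\psi$ be an eigenfunction of the Laplacian, a one-form eigenmode of the Hodge Laplacian, or, if $X$ is spin, an eigenspinor of the squared Dirac operator. Suppose that its eigenvalue is $\mu^2$ and that $\mathcal L_\xi\psi=iq\psi$ with $q\ne0$. Then $\mu>0$ and*

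$$\mathcal H\le2C_n(1+\mu D)^{\beta_n},\qquad C_n^2=(n+4)\,2^{n-1}n^{2\beta_n}\exp\big(n+7+4\sqrt{n-1}\big). \tag{10}$$

**Theorem 3.** *(a) For $n\ge3$ and each kind of mode in Theorem 2, there are unwarped backgrounds on $S^n$ with modes of fixed charge for which $\mu D\to\infty$ and $\mathcal H\ge\mathrm{const}\cdot(1+\mu D)^{\beta_n}$, with a positive constant.*

*(b) For $n\ge5$ and each $a\ge0$, there are backgrounds on $S^n$ with gravitons of unit charge for which $T\to\infty$, $\Omega=aT+O(1)$, and*

$$\ln\mathcal H\ge\Phi_n(T,\Omega)-\tfrac12\ln T-O(1).$$

## 3 Analysis and derivations

In Sections 3.1–3.3, $C$ denotes positive constants depending only on $n$. Matrix norms are Hilbert-Schmidt norms.

### 3.1 Focusing along geodesics

**Lemma.** *Let $A(t)$, $0<t<1$, be a smooth symmetric $d\times d$ matrix with $(\mathrm{tr}A)'+|A|^2\le0$. Then $-d/(1-t)\le\mathrm{tr}A\le d/t$. Moreover, for $0<t_1<t_2<1$, the matrix $E=A-I/(2t)$ satisfies*

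$$\int_{t_1}^{t_2}|E|\,dt\le\sqrt d\left(\frac12\ln\frac{t_2}{t_1}+\frac1{1-t_2}\right). \tag{11}$$

*Proof.* The trace bounds follow from $(\mathrm{tr}A)'\le-(\mathrm{tr}A)^2/d$ and the absence of blow-up in $(0,1)$. For $Q=t\,\mathrm{tr}A$, the hypothesis gives $t|E|^2\le d/(4t)-Q'$. Hence

$$|E|\le\frac{t|E|^2}{\sqrt d}+\frac{\sqrt d}{4t}\le\frac{\sqrt d}{2t}-\frac{Q'}{\sqrt d}.$$

Integrate, using $Q(t_1)-Q(t_2)\le d/(1-t_2)$. ∎

Consequently, if $(\ln F)'=\mathrm{tr}(BA)$ with $\mathrm{tr}B=b_1$ and $|B|=b_2$ constant, then

$$F(t_1)\le F(t_2)\left(\frac{t_2}{t_1}\right)^{(b_2\sqrt d-b_1)/2}\exp\frac{b_2\sqrt d}{1-t_2}. \tag{12}$$

These statements also hold with the direction reversed, and on any subinterval after rescaling.

Let $O_y$ be the orbit of $\xi$ through $y$. A *ray* from $O_y$ is a geodesic $\gamma$ that leaves $O_y$ normally and is followed up to its cut point. These rays cover $X$ once, apart from a null set. Let $J\,ds$ be the volume density along a ray, and let dots denote derivatives in the arclength $s$. Let $U$ be the Hessian of the distance from $O_y$, restricted to $\dot\gamma^\perp$. Then

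$$(\ln J)^{\cdot}=\mathrm{tr}\,U,\qquad(\mathrm{tr}\,U)^{\cdot}+|U|^2=-\mathrm{Ric}(\dot\gamma,\dot\gamma),\qquad\nabla_{\dot\gamma}\xi=U\xi. \tag{13}$$

The last equation holds because the distance is invariant, so that $\xi$ is orthogonal to its gradient and commutes with it. In particular, $R$ vanishes either identically or nowhere on the interior of a ray.

Define the affine parameter $t\in(0,1)$ on each ray by $dt\propto W^2ds$, and form the $P\times P$ matrix

$$A=\frac{ds}{dt}\left[(U\oplus0_3)+\frac{\dot W}{W}I\right].$$

The three extra directions represent ordinary space. Substitution of (13) gives

$$(\mathrm{tr}A)'+|A|^2=-(ds/dt)^2\,\mathcal N(\dot\gamma,\dot\gamma)\le0.$$

Let $\Pi_1$, $\Pi_3$ and $\Pi_\perp$ project onto $\xi$, the three extra directions, and the remaining $k$ directions. With $\rho=W^PJ$,

$$(\ln WR)'=\mathrm{tr}(\Pi_1A),\qquad(\ln W)'=\tfrac13\mathrm{tr}(\Pi_3A),\qquad(\ln\rho)'=\mathrm{tr}A. \tag{14}$$

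Applying (12) to these functions and their reciprocals shows that $W$, $R$ and $\rho$ vary by at most a factor $C$ on each interval $[t,2t]\subset(0,\frac12]$. We call this the *doubling property*.

Along a ray, $dV$ is proportional to $F\,dt$, where $F=\rho/W^2$. For this function $B=I-\frac23\Pi_3$, so $b_1=n$ and $b_2^2=n-\frac23$. The exponent in (12) is then at most $\frac13$. Using (12) in both directions, together with doubling, we obtain

$$F(t)\le C\,[t(1-t)]^{-1/3}F(\tfrac12),\qquad C^{-1}F(\tfrac12)\le\int_0^1F\,dt\le C\,F(\tfrac12). \tag{15}$$

### 3.2 Gravitons on warped backgrounds

We prove Theorem 1 by finding one geodesic that joins a typical point of the mode to a typical point of $X$.

Normalize $\int|\psi|^2dV=1$, so that $\int|\nabla\psi|^2dV=\mu^2$. Take a small $\epsilon=\epsilon(n)\le\frac14$ and put $\delta=\epsilon\exp(-T-2\Omega)$. Choose $x$ with law $|\psi|^2dV$ and, independently, $y$ with law $dV$. We claim that each of the following fails with probability at most $\frac19$:

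1. $R(x)\ge|q|/(3\mu)$.
2. On the ray from $O_x$ through $y$, the mean of $R^2$ with weight $F\,dt$ is at most $9\bar R^2$.
3. On that ray, $y$ has parameter $t_y\ge\epsilon$.
4. On the ray from $O_y$ through $x$, the point $x$ has parameter at most $1-\delta$.

Since $|q||\psi|\le R|\nabla\psi|$, we have $\int|\psi|^2R^{-2}dV\le\mu^2/q^2$. Markov's inequality therefore gives the claim for condition 1. It also gives the claim for condition 2, because the ray mean has expectation $\bar R^2$. By (15), condition 3 fails with probability at most $C\epsilon^{2/3}$.

For condition 4, fix $y$ and a ray from $O_y$. Let $\ell$ be the length of its half $t>\frac12$, and put $r=\ell/(1+\mu D)\le1/\mu$. The tip $t>1-\delta$ has length at most $2\delta\exp(2\Omega)\ell=2\epsilon r$. The bound $\mathrm{tr}A\le P/t$ shows that $\rho$ can grow by at most a factor $2^P$ along this half. Measure $s$ backward from the cut point. For $s_1$ in the tip and $r/2<s_2<r$,

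$$(|\psi|^2\rho)(s_1)\le2^P\left[(|\psi|^2\rho)(s_2)+2\int_0^r|\psi||\nabla\psi|\rho\,ds\right].$$

Averaging over $s_2$ and integrating over $s_1$ gives

$$\int_{\rm tip}|\psi|^2\rho\,ds\le2^{P+2}\epsilon\int_{\rm ray}\left(|\psi|^2+\mu^{-1}|\psi||\nabla\psi|\right)\rho\,ds.$$

Integration over the rays bounds the failure probability by $2^{P+3}\epsilon$. The claim follows for small $\epsilon$.

Fix $x$ and $y$ satisfying all four conditions, neither lying in the cut locus of the other's orbit. Work on the ray from $O_x$ through $y$. Subscripts 1 and 2 will denote values at $t_1=\epsilon\delta$ and $t_2=\frac12$.

Up to the circle action and reversal, the segment $0\le t\le t_y$ is part of the ray from $O_y$ through $x$. By condition 4, that ray contains the interval $(-\delta t_y,t_y)$. On this interval, rescaled to $(0,1)$, the points $t=0$ and $t=t_1$ lie in one doubling interval, because $t_1\le\delta t_y$. Hence

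$$R_1\ge R(x)/C\ge|q|/(C\mu). \tag{16}$$

Next, restrict the mean in condition 2 to $[t_i/2,t_i]$. By doubling and (15), $R_i^2t_iF_i\le C\bar R^2t_2F_2$ for $i=1,2$. With (16) this yields

$$\ln\mathcal H\le\min\left\{\ln\frac{R_1}{R_2},\ \frac12\ln\frac{t_2F_2}{t_1F_1}\right\}+C. \tag{17}$$

Put

$$\Theta=\ln\frac{t_2}{t_1}=T+2\Omega+\ln\frac1{2\epsilon^2},\qquad\tau=\Theta-2\ln\frac{W_2}{W_1}\ge T.$$

With integrals over $[t_1,t_2]$, define $u=-\int\mathrm{tr}(\Pi_1E)$ and $v=k^{-1/2}\int\mathrm{tr}(\Pi_\perp E)$, taking $v=0$ if $k=0$. Equation (14) gives $\int\mathrm{tr}(\Pi_3E)=-\frac32\tau$ and

$$\ln\frac{R_1}{R_2}=u-\frac\tau2,\qquad\ln\frac{t_2F_2}{t_1F_1}=\frac{P\Theta}2-\frac\tau2-u+\sqrt k\,v. \tag{18}$$

The three projections are mutually orthogonal, so (11) implies

$$u^2+\tfrac34\tau^2+v^2\le\tfrac14P(\Theta+4)^2.$$

Since $\tau\ge T$ and $S\ge\frac12(T+2\Omega)$, it follows that $u^2+v^2\le(S+C)^2$. Inserting (18) in (17), and using $\tau\ge T$ again, gives

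$$\ln\mathcal H\le\min\left\{u,\ \tfrac12\big(Z-u+\sqrt k\,v\big)\right\}-\frac T2+C.$$

The minimum is Lipschitz in $(u,v)$, so shrinking the disc from radius $S+C$ to radius $S$ costs only a constant. This proves (9). ∎

### 3.3 Fermions and other modes without warping

For spinors the pointwise inequality $|q||\psi|\le R|\nabla\psi|$ is unavailable, because spin also carries charge. We replace it by an integral inequality. In this subsection, integrals and norms use $d\mathrm{vol}_g$, and $\|\psi\|=1$. In all three cases of Theorem 2,

$$|q|\le\mu\|R\psi\|. \tag{19}$$

For functions this is the Cauchy-Schwarz inequality. For one-forms, Cartan's formula gives

$$|q|\le\|d\psi\|\|\xi^\flat\wedge\psi\|+\|d^*\psi\|\|\iota_\xi\psi\|\le\mu\|R\psi\|.$$

For spinors, let $\mathcal D$ be the Dirac operator, with the convention $\xi\cdot\xi=-R^2$. Then

$$\mathcal L_\xi=\nabla_\xi-\tfrac14\,d\xi^\flat\cdot\;=\tfrac12\nabla_\xi-\tfrac14\{\mathcal D,\xi\cdot\}.$$

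Thus $|q|\le\frac12(\|\nabla\psi\|+\|\mathcal D\psi\|)\|R\psi\|$. The Lichnerowicz formula gives $\|\nabla\psi\|\le\|\mathcal D\psi\|=\mu$, and (19) follows.

It remains to prove that $\|R\psi\|\le C_n(1+\mu D)^{\beta_n}\bar R$. Put $N=n-1$ and $\delta=[2n(1+\mu D)]^{-1}$.

*Smoothing the density.* The Bochner and Lichnerowicz formulas give $\Delta|\psi|^2\ge-2\mu^2|\psi|^2$, where $\Delta=\mathrm{div}\,\nabla$. Hence the heat evolution $p_\tau$ of $|\psi|^2$ satisfies $|\psi|^2\le\exp(2\mu^2\tau)p_\tau$. For $\mathrm{Ric}\ge0$, the Li-Yau inequality [14] states that

$$p_\tau(x)\le p_{\tau'}(x')\left(\frac{\tau'}\tau\right)^{n/2}\exp\frac{d(x,x')^2}{4(\tau'-\tau)},\qquad0<\tau<\tau'.$$

Choose $\tau=n(2\delta D)^2$ and $\tau'=(1+1/n)\tau$, so that $2\mu^2\tau\le1$. The probability density $p=p_{\tau'}$ then obeys

$$|\psi(x)|^2\le\exp(2)\,p(x')\qquad\text{whenever }d(x,x')\le2\delta D. \tag{20}$$

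*Removing the tips.* Fix $y$. On each ray from $O_y$, let $t$ be the fractional distance backward from the cut point. Since $\mathrm{Ric}\ge0$, the Lemma applies with $d=N$ to the rescaled matrix $-U$.

For the function $G=R^2J$ we have $B=I+2\Pi_1$, $b_1=N+2$ and $b_2^2=N+8$. Elementary estimates give

$$\tfrac12\left(\sqrt{N(N+8)}-N-2\right)\le1-\frac4{n+3},\qquad\frac{\sqrt{N(N+8)}}{1-2\delta}\le n+4.$$

For $\delta<t_2<2\delta$, integration of (12) therefore yields

$$\int_0^\delta G\,dt\le\tfrac12(n+3)\exp(n+4)\,\delta\,G(t_2).$$

Combine this with (20) and average over $t_2$. On the rest of the ray use (20) with $x'=x$. If $X_y$ denotes the union of the parts $t\ge\delta$ of all rays, we obtain

$$\|R\psi\|^2\le\tfrac12(n+4)\exp(n+6)\int_{X_y}R^2p. \tag{21}$$

*Comparison with an intermediate point.* A segment from $O_y$ to $x\in X_y$ remains minimizing when lengthened by the factor $(1-\delta)^{-1}$. Apply (12) to $R$ on the lengthened segment, with $b_1=b_2=1$, $t_1=\delta$ and $t_2=\frac12$:

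$$R(x)\le(2\delta)^{-\beta_n}\exp(2\sqrt N)\,M(x,y). \tag{22}$$

Here $M(x,y)$ is the value of $R$ at the fraction $\alpha=(1-2\delta)/(2-2\delta)$ of the way from $O_x$ to $O_y$ along a shortest geodesic. It is unambiguous for almost every pair.

*Averaging.* For fixed $x$, integrate over $y$ along the rays from $O_x$. The bound $\mathrm{tr}\,U\le N/s$ gives $J(s)\le\alpha^{-N}J(\alpha s)$. Therefore

$$\int M(x,y)^2dV(y)\le\alpha^{-n}\bar R^2\le2^n\Big(1+\frac1{2N}\Big)^n\bar R^2\le2^n\exp(1)\,\bar R^2.$$

Insert (22) in (21) and average over $y$. Since $\int p=1$, the result is $\|R\psi\|^2\le C_n^2(1+\mu D)^{2\beta_n}\bar R^2$. With (19), this proves Theorem 2. ∎

### 3.4 Spaces that saturate the bounds

Both constructions use a large parameter $L$ and the functions

$$r=L\sin(s/L),\qquad\zeta=\cos(s/L).$$

Primes now denote derivatives in $r$, so $\ddot f=\zeta^2f''-rf'/L^2$ for any function $f(r)$. Constants implicit in $\lesssim$ and $\asymp$ are independent of $L$.

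**Proof of Theorem 3(a).** Write $\beta=\beta_n$, so that $\beta(\beta+1)=k/4$. Take the profiles of [11]:

$$\sigma=\sqrt{1+r^2},\qquad f=r\sigma^{-1/2},\qquad h=\sigma^{-\beta}.$$

Let $Y$ be the smooth sphere $S^{k+1}$ with metric $ds^2+f^2g_{S^k}$, $0\le s\le\pi L$. Direct differentiation gives

$$-\frac{f''}f=\frac{r^2+6}{4\sigma^4},\qquad\frac{rf'}f\ge\frac12,\qquad f'\le\sigma^{-1/2},\qquad\frac{h''}h\le\frac k{4\sigma^2}.$$

Using $\beta\le k/4$ and $\zeta^2+r^2/L^2=1$, we find

$$-\frac{\ddot f}f\ge\frac1{4\sigma^2},\qquad\frac{1-\dot f^2}{f^2}\ge\frac1{2\sigma},\qquad\frac{\ddot h}h\le\frac k{4\sigma^2},\qquad\dot f\dot h\le0.$$

Consequently $\mathrm{Ric}_Y\ge0$, $\mathrm{Hess}\,h\le h\,\mathrm{Ric}_Y$, and $\Delta h\le kh/(4\sigma^2)$.

A metric $g_Y+R^2d\theta^2$ has nonnegative Ricci curvature precisely when

$$\mathrm{Hess}\,R\le R\,\mathrm{Ric}_Y,\qquad\Delta R\le0. \tag{23}$$

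The choice $R=h$ fails the second condition. We repair this by closing off the circle along a hypersurface of $Y$.

Let $z=fx_1$, where $x_1$ is a Cartesian coordinate on the unit sphere $S^k$, and work on the half $z\ge0$. The eigenvalues of $\mathrm{Hess}\,z/z$ are $\ddot f/f$ and, $k$ times, $-(1-\dot f^2)/f^2$. So $\mathrm{Hess}\,z\le0$ and $\Delta z\le-kz/(2\sigma)$.

Define a smooth odd function $\phi$ by

$$\phi'(0)=1,\qquad\frac{y\phi'(y)}{\phi(y)}=\vartheta(y):=(1+y^2)^{-1/(1+2\beta)}.$$

It is increasing and bounded. It is concave for $y>0$, since $\phi'=\vartheta\cdot(\phi/y)$ is a product of positive decreasing functions. Set $R=h\,\phi(y)$ with $y=z/h$. Concavity gives

$$\frac{\mathrm{Hess}\,R}R\le\vartheta\,\frac{\mathrm{Hess}\,z}z+(1-\vartheta)\frac{\mathrm{Hess}\,h}h\le\mathrm{Ric}_Y.$$

Since $y\le\sigma^{\beta+1/2}$, we have $1/\vartheta-1\le\sigma$. Hence

$$\frac{\Delta R}R\le-\frac{k\vartheta}{2\sigma}+\frac{k(1-\vartheta)}{4\sigma^2}\le0.$$

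Thus (23) holds. The function $R$ is odd under the reflection $x_1\mapsto-x_1$ and has unit gradient on $z=0$. The metric therefore closes smoothly there, giving $X=S^n$ with $\xi=\partial_\theta$.

We have $R\lesssim h$ everywhere, and $R\asymp h$ where $r\ge L/2$ and $x_1\ge\frac12$. Also $k/2-3\beta+1=2\beta^2-\beta+1>0$. Therefore

$$\bar R^2=\frac{\int_{z\ge0}R^3}{\int_{z\ge0}R}\lesssim\frac{L^{k/2-3\beta+1}}{L^{k/2-\beta+1}}=L^{-2\beta}.$$

On $s\le2$ the metrics converge smoothly as $L\to\infty$. Choose a fixed test section of some allowed charge $q\ne0$, supported near a free orbit in this region. The variational principle in that charge sector gives an eigenmode with $\mu\lesssim1$. Since $R$ is uniformly bounded, (19) gives $\mu\gtrsim1$. Finally $D\asymp L$, so $\mathcal H\gtrsim(1+\mu D)^\beta$. ∎

**Proof of Theorem 3(b).** Now $k\ge3$. Let $(u,v)$ be the maximizer in (7) for $(T,\Omega)=(1,a)$, and put

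$$\beta=u-\tfrac12=\Phi_n(1,a),\qquad p=\tfrac12+v/\sqrt k,\qquad\nu=kp+Pa.$$

The relations $u^2+v^2=S^2$ and $3u\le Z+\sqrt k\,v$ become

$$\beta(\beta+1)=kp(1-p)+Pa(a+1),\qquad3\beta\le\nu+1. \tag{24}$$

In both cases of (8) we have $p\ge\frac12$ and $\beta>0$. Moreover $\nu\ge\beta+1$. Indeed, $\nu\ge\nu_0:=k/2+Pa$, and for $k\ge3$

$$\nu_0(\nu_0-1)\ge k/4+Pa(a+1)\ge\beta(\beta+1).$$

On $0\le s\le\pi L/2$, take $W=W(r)$ and

$$g=ds^2+f^2g_{S^k}+R^2d\theta^2,\qquad f=\varepsilon f_0(r),\qquad R=\zeta h(r).$$

With $\partial=r\,d/dr$, define the running exponents

$$\tilde p=\partial\ln f_0,\qquad\tilde a=\partial\ln W,\qquad\tilde\beta=-\partial\ln h,\qquad\tilde\nu=k\tilde p+P\tilde a.$$

The tensor $\mathcal N$ is diagonal. Its radial and circle eigenvalues are

$$\mathcal N_s=\frac{\zeta^2}{r^2}\left[k\tilde p(1-\tilde p)+P\tilde a(\tilde a+1)-\tilde\beta(\tilde\beta+1)-\partial\tilde\nu+\partial\tilde\beta\right]+\frac{\tilde\nu+1-3\tilde\beta}{L^2},$$

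$$\mathcal N_\theta=\frac{\zeta^2}{r^2}\left[\tilde\beta(\tilde\nu-\tilde\beta-1)+\partial\tilde\beta\right]+\frac{\tilde\nu+1-3\tilde\beta}{L^2}.$$

Start with $f_0=\sqrt r$ and $h=W=1$ for $r\le2$. Then change the exponents smoothly in three stages, over a range of $r$ independent of $L$, and hold them constant afterward.

1. Raise $\tilde a$ from $0$ to $a$.
2. Raise $\tilde p$ from $\frac12$ to $p$.
3. Raise $\tilde\beta$ monotonically from $0$ to $\beta$.

In the first two stages, the undifferentiated terms in the bracket of $\mathcal N_s$ sum to at least $k/4$ and $\beta(\beta+1)$, respectively. The bracket thus stays positive if these changes are slow enough in $\ln r$. In the third stage and afterward, (24) and $\nu\ge\beta+1$ apply. Hence $\mathcal N_s,\mathcal N_\theta\ge0$ throughout.

At $s=\pi L/2$ there is a conical singularity, since $|\dot R|=h(L)/L<1$. To remove it, replace $ds$ by $ds/\chi$ in a small neighborhood of the endpoint. Here $\chi$ increases from 1 to $L/h(L)$ and is constant near the endpoint. The eigenvalues become

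$$\chi^2\mathcal N_s-\chi\dot\chi\,\frac d{ds}\ln(f^kRW^P),\qquad\chi^2\mathcal N_\theta-\chi\dot\chi\,\frac{\dot R}R.$$

Both are nonnegative if the neighborhood is small enough, because $\dot R/R\to-\infty$.

On $r\ge1$, the sphere eigenvalue of $\mathcal N$ is $(k-1)/f^2$ plus bounded terms independent of $\varepsilon$. Choose $\varepsilon$ last, so small that this eigenvalue is positive and $f\le1$.

On $r\le1$, replace $f$ by an increasing concave smoothing of $\min(r,\varepsilon\sqrt r)$ at its corner. There $W=1$, both $f$ and $R$ are concave in $s$, $0\le\dot f\le1$, and $\dot R\le0$. So $\mathrm{Ric}\ge0$ in this region. We have obtained a smooth background on $S^n$.

A test function proportional to $\exp(i\theta)$ and supported in $1<r<2$ gives a graviton of unit charge with $\mu\lesssim1$. The bound $R\le1$ gives $\mu\ge1$. Since $D\asymp L$, we have $T=\ln L+O(1)$ and $\Omega=a\ln L+O(1)$. Finally, by (24),

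$$\bar R^2\lesssim\frac{1+\int_1^Lr^{\nu-3\beta}dr}{L^{\nu-\beta+1}}\lesssim L^{-2\beta}\ln L.$$

As $\Phi_n$ is Lipschitz and homogeneous of degree one, the assertion follows. The logarithm is absent when $3\beta<\nu+1$. ∎

Table 1 collects the exponents in the two limiting regimes. The second is $\gamma_n=\Phi_n(0,1)$, the limit of $\Phi_n/\Omega$ as $T/\Omega\to0$.

**Table 1**

Exponents governing the largest possible ratio $|q|M_S/m$. Starred entries are upper bounds only, and the others are optimal.

| $n$ | $\beta_n$ (size) | $\gamma_n$ (redshift) |
|---|---|---|
| 3 | 0.207 | 2* |
| 4 | 0.366 | 2.341* |
| 5 | 0.5 | 2.604 |
| 6 | 0.618 | 2.819 |
| 7 | 0.725 | 3 |
| $\ge7$ | $(\sqrt{n-1}-1)/2$ | $\sqrt{n+2}$ |

## 4 Discussion

The identification of the Stoney mass with the mass of a charged mode does not survive in general. Theorem 3(a) shows that it can fail by an arbitrarily large factor on a smooth, unwarped three-sphere. Theorem 1 shows, however, that a graviton much lighter than $M_S$ requires either a diameter of many Compton wavelengths or a large redshift. No other feature of the topology or geometry can substitute for these.

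Without warping, and for $\mu D\ge1$, Theorem 2 can be written

$$\mu D\ge\mathrm{const}\cdot\left(\frac{|q|L_SD}{l_P^2}\right)^{2/(1+\sqrt{n-1})},$$

with a constant depending only on $n$. The combination $L_SD/l_P^2$, which is of order one in five dimensions, thus controls how far charged modes lie above the scale $1/D$. Lower bounds that ignore the charge give only $\mu D\gtrsim1$.

The explicit constant permits a numerical consequence. For the electron, $|q|M_S/m\approx2.0\times10^{21}$ and $1/\mu\approx3.9\times10^{-13}$ m. For $n\le7$ we have $C_n<1.7\times10^7$ and $\beta_n<0.725$. If the electron's charge and mass both arose from an unwarped Dirac mode of the kind in Theorem 2, then (10) would require

$$D>10^6\ \text{m}.$$

The classical Lichnerowicz-Witten obstruction [15] concerns exactly massless fermions. This estimate shows that, when $\mathrm{Ric}\ge0$, no choice of microscopic internal geometry can produce even the small observed mass.

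The results have definite limits. The saturating spaces obey the null energy condition, with stress tensors defined by Einstein's equations, but we have not shown that they solve any particular supergravity theory. Singular sources, warped anti-de Sitter vacua, and fermions coupled to background fluxes are outside our hypotheses.

## 5 Summary and future potential

We have extended the five-dimensional relation between the Stoney and Planck lengths to an inequality for all smooth Minkowski compactifications with a circle isometry that obey the null energy condition. Its joint dependence on size and redshift is asymptotically optimal for five or more extra dimensions. Its unwarped form includes fermions and has the optimal exponent for three or more.

Three questions remain open here: whether (9) is optimal with warping for $n\le4$, whether an analogous warped bound holds for fermions, and how closely solutions of string theory can approach it.
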